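\documentclass[a4paper]{amsart}
\usepackage{amsmath,amssymb}

\newcommand{\F}{\mathbb{F}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\G}{\Gamma}
\newcommand{\bs}{\backslash}
\newcommand{\bG}{\overline{G}}
\newcommand{\sG}{\mathsf{G}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\fn}{\mathfrak{n}}
\newcommand{\fk}{\mathfrak{k}}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\tr}{tr}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{conjecture}{Conjecture}
\numberwithin{equation}{section}

\title{Towers of cocompact lattices in complete rank 2 Kac--Moody groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $G$ be the completion in the building topology of a rank $2$ Kac--Moody group over $\F_q$, $q=p^a$, with off-diagonal Cartan entries $-m$. Capdeboscq and Thomas conjectured that cocompact lattices in $G$ have no $p$--torsion, and deduced from this a formula for their minimal covolume. We disprove the conjecture and the formula. For an explicit set of pairs $(m,q)$, the group $G$ contains an infinite ascending tower of cocompact lattices with $p$--torsion, so its covolumes have no positive lower bound. When $q=p$ this set contains all but $O(p^{2/3})$ of the classes of $m$ modulo $p-1$. It also contains pairs with any given odd $q\geq 5$, and with any given $m\geq 4$. The reason is that $G$ has a weak form of Tits' independence property. We also construct edge-transitive lattices missing from the conjectural classification, and we prove the conjecture for certain other classes of $m$.
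\end{abstract}

\maketitle

\section{Introduction}

The covolumes of lattices in $SL_2(\mathbb{R})$ are bounded away from zero, and Siegel \cite{Si} found the least of them. Lubotzky \cite{L} did the same for $SL_2(\F_q(\!(t)\!))$. Automorphism groups of regular trees behave differently. Bass and Kulkarni \cite{BK} found in them infinite ascending towers of cocompact lattices, whose covolumes tend to zero. Complete Kac--Moody groups of rank $2$ act on trees and generalise $SL_2(\F_q(\!(t)\!))$, and their lattices have been expected to follow the first pattern. We show that many of them follow the second.

Throughout, $\Lambda$ is the simply connected minimal Kac--Moody group over $\F_q$, $q=p^a$, with Cartan matrix $\left(\begin{smallmatrix}2&-m\\-m&2\end{smallmatrix}\right)$, $m\geq 2$, or a central quotient of that group. Its completion in the building topology \cite{CR} is denoted by $G$. The building of $G$ is the $(q+1)$--regular tree $X$, and $\bG=G/Z(G)$ is the closure of the image of $\Lambda$ in $\Aut(X)$.

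Capdeboscq and Thomas \cite[Theorem 1.1]{CT} constructed cocompact lattices in $G$, all of covolume at least $1/(2(q+1)|Z(G)|)$, and made two conjectures. In the second, $\cU$ is the closed subgroup generated by the root groups which fix a given end of the standard apartment.

\begin{conjecture}[\cite{CT}]\label{c:1}
No cocompact lattice in $G$ has an element of order $p$.
\end{conjecture}

\begin{conjecture}[\cite{CT}]\label{c:2}
Every $p$--element of $G$ is conjugate into $\cU$.
\end{conjecture}

They showed that Conjecture \ref{c:2} implies Conjecture \ref{c:1}. Assuming these, they classified the edge-transitive lattices, and found the minimal covolume among cocompact lattices (for $q\geq514$) and among all lattices \cite[Theorems 1.3--1.5]{CT}. Capdeboscq, Hristova and Rumynin \cite{CHR} later proved both conjectures for a larger completion of $\Lambda$, the local pro-$p$ completion, and recorded them as open for $G$.

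\subsection{Constructions of cocompact lattices}

The group $\bG$ depends only on $q$ and the class of $m$ modulo $q-1$ (see Section \ref{s:KM}). Let $\bar m\in\{1,\dots,q-1\}$ represent this class. We call $(m,q)$ \emph{admissible} if one of the following holds.
\begin{enumerate}
\item[(A)] The prime $p$ is odd, each of the $a$ digits of $\bar m$ in base $p$ exceeds $p/2$, and $\bar m\neq (p+1)/2$ if $q=p$.
\item[(B)] We have $q=p$, and there is an integer $r\geq 2$ with $(r+1)(\bar m-r)\geq 2p-1$ such that
\[ i^2+j^2-\bar m\,ij-i-j\not\equiv 0 \pmod p\qquad (1\leq i\leq r,\ 1\leq j\leq r+1).\]
\end{enumerate}

\begin{theorem}\label{t:tower}
If $(m,q)$ is admissible, then $G$ contains cocompact lattices $\G_0<\G_1<\G_2<\cdots$, all with elements of order $p$, such that $\G_n$ has covolume $c\,p^{-2^n}$ for some constant $c>0$. In particular Conjectures \ref{c:1} and \ref{c:2} are false, and $G$ has no lattice, and no cocompact lattice, of minimal covolume.
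\end{theorem}

The smallest example is $(m,q)=(4,5)$. Over prime fields, almost every group is covered.

\begin{prop}\label{p:count}
\begin{enumerate}
\item For each prime $p$, the pair $(m,p)$ is admissible for all but at most $4p^{2/3}$ classes of $m$ modulo $p-1$.
\item For each odd $q\geq5$, the pair $(q-1,q)$ is admissible.
\item For each $m\geq 4$, there is a prime $p$ with $(m,p)$ admissible.
\end{enumerate}
\end{prop}

\begin{proof}
In (1) we may assume $p>64$. Take $r=\lfloor p^{1/3}\rfloor$. The inequality in (B) excludes at most $r+2p^{2/3}$ classes, and each of the $r(r+1)$ congruences excludes at most one. Parts (2) and (3) follow from (A), using for (3) a prime with $m<p<2m-2$.
\end{proof}

\subsection{Independence}

Theorem \ref{t:tower} is deduced in Section \ref{s:lattices} from the following structural result, which we prove in Section \ref{s:indep}. For adjacent vertices $v\sim w$, let $X_{vw}$ be the half-tree containing $w$ but not $v$. If $g$ fixes $v$ and $w$, its \emph{truncation} $g_{vw}$ acts as $g$ on $X_{vw}$ and trivially elsewhere.

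\begin{theorem}\label{t:indep}
If $(m,q)$ is admissible, there is a $k\geq 1$ such that $g_{vw}\in\bG$ whenever $v\sim w$ and $g\in\bG$ fixes the ball $B(v,k)$ pointwise.
\end{theorem}

Thus $\bG$ has one of the independence properties of Banks, Elder and Willis \cite{BEW}. In particular it has commuting infinite subgroups with open normalisers. This is contrary to the expectation, recorded by Caprace, Marquis and Reid \cite{CMR}, that locally compact Kac--Moody groups have trivial centraliser lattice.

There is a further consequence. The Mathieu--Rousseau completion of $\Lambda$ is called \emph{GK-simple} if its unipotent radical acts faithfully on the building. Marquis \cite{M19} gave counterexamples in small characteristic, and expressed the hope that there are none when $p$ exceeds the absolute values of the off-diagonal Cartan entries.

\begin{corollary}\label{c:GK}
If $q=p$ and $(p+3)/2\leq m<p$, then the Mathieu--Rousseau completion of $\Lambda$ is not GK-simple.
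\end{corollary}

\subsection{Edge-transitive lattices}

The edge-transitive lattices listed in \cite[Theorem 1.3]{CT} have no $p$--torsion. That list is not complete in general.

\begin{theorem}\label{t:edge}
Suppose that $q\equiv 3\pmod 4$, $q\geq 7$ and $q-1$ divides $m$. Then $\bG$ contains an edge-transitive cocompact lattice $PSL_2(q)*_{A_0}(A_0\rtimes S)$, where $A_0$ is a Borel subgroup of $PSL_2(q)$ and $S$ is dihedral of order $q+1$.
\end{theorem}

\subsection{The remaining cases}

Some hypothesis on $m$ is needed in Theorem \ref{t:tower}, even outside affine type.

\begin{theorem}\label{t:linear}
Suppose that $m\equiv p^i+p^j\equiv p^{-i}+p^{-j}\pmod{q-1}$ for some $i,j$. Then Conjectures \ref{c:1} and \ref{c:2} hold. This applies to every $m$ when $q\in\{2,4\}$.
\end{theorem}

We expect Theorem \ref{t:indep} to hold for every pair not covered by Theorem \ref{t:linear}, but we have not proved this. In particular our method does not reach the other pairs with $p=2$, or a fixed $m\geq3$ with $q$ large.

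\section{Preliminaries}

\subsection{Trees and lattices}

We write $[g,h]=ghg^{-1}h^{-1}$. Haar measure is normalised as in \cite{CT}, so that a discrete subgroup $\G$ has covolume $\sum|\G_v|^{-1}$, summed over the vertices of $\G\bs X$. The next lemma is essentially in \cite{BEW}.

\begin{lemma}\label{l:closed}
Suppose that the conclusion of Theorem \ref{t:indep} holds. If $g\in\Aut(X)$ agrees on each ball of radius $k+1$ with some element of $\bG$, then $g\in\bG$.
\end{lemma}

\begin{proof}
Since $\bG$ is closed, it suffices to show that if $g$ fixes $B(v,n)$, with $n>k$, then $g$ agrees on $B(v,n+1)$ with an element of $\bG$. For each $y$ at distance $n-k$ from $v$, choose $h_y\in\bG$ agreeing with $g$ on $B(y,k+1)$. It fixes $B(y,k)$. The product, over all $y$, of the truncations of $h_y$ to the half-trees at $y$ not containing $v$ is the required element.
\end{proof}

\subsection{Kac--Moody groups}\label{s:KM}

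We refer to \cite[Section 2.4]{CT} and \cite[Section 1]{CHR} for the following. The real roots are the half-lines of the standard apartment. Its base edge joins $v_1$ to $v_2$, and the simple root $\alpha_i$ starts at $v_i$ and passes through $v_{3-i}$. There are homomorphisms $\phi_i:SL_2(q)\to\Lambda$. The image $L_i$ of $\phi_i$ fixes $v_i$ and acts on its neighbours as on the projective line. Put
\[x_i(t)=\phi_i\begin{pmatrix}1&t\\0&1\end{pmatrix},\quad y_i(t)=\phi_i\begin{pmatrix}1&0\\t&1\end{pmatrix},\quad h_i(\lambda)=\phi_i\begin{pmatrix}\lambda&0\\0&\lambda^{-1}\end{pmatrix}.\]
The $x_i(t)$ form $U_{\alpha_i}$ and the $y_i(t)$ form $U_{-\alpha_i}$. The other root groups are conjugates of these by lifts of Weyl group elements. Tits' presentation says that the simply connected group is the quotient of $SL_2(q)*SL_2(q)$ by the following relations.
\begin{enumerate}
\item[(R1)] For $i\neq j$, conjugation by $h_i(\lambda)$ sends $x_j(t)$ to $x_j(\lambda^{-m}t)$ and $y_j(t)$ to $y_j(\lambda^mt)$.
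\item[(R2)] Root groups whose half-lines have the same end commute.
\end{enumerate}
Hence $\bG$ depends only on $m$ modulo $q-1$, as observed by Marquis \cite[Section 5]{M14}. For admissible pairs \emph{we assume from now on that $m=\bar m$}. The centre $Z(G)$ is finite of order prime to $p$, so lattices and elements of order $p$ lift from $\bG$ to $G$.

The root groups with a given end $\varepsilon$ generate an abelian group which is transitive on each horosphere about $\varepsilon$. A nontrivial element of $U_\gamma$ therefore fixes exactly a horoball, namely the one about the end of $\gamma$ whose boundary contains the initial vertex of $\gamma$. In particular it fixes $B(v,n)$ if $v\in\gamma$ is at distance $n$ from that vertex.

Let $\hat U\leq\bG$ be the closed subgroup generated by the positive root groups. The stabiliser $\bG_v$ of a vertex has an open normal pro-$p$ subgroup $U_v$, its unipotent radical, which fixes $B(v,1)$. We have $\hat U=U_{v_i}\rtimes U_{\alpha_i}$. The group $U_{v_i}$ is topologically generated by the $U_{\alpha_i}$--conjugates of the $U_\gamma$ with $\gamma$ positive and $\gamma\neq\alpha_i$.

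\subsection{The Mathieu--Rousseau completion}\label{s:MR}

This is needed only for case (B) and Corollary \ref{c:GK}. Suppose that $q=p>m$. Let $e_i,f_i$ be the Chevalley generators of the Kac--Moody algebra over $\F_p$. Let $\fn_{i,j}$ and $\fn^-_{i,j}$ be its components of degree $\pm(i\alpha_1+j\alpha_2)$, and put $\fn_{*,j}=\bigoplus_i\fn_{i,j}$. The Mathieu--Rousseau completion $\sG$ of $\Lambda$ acts on $X$ with compact open stabilisers. For $n\geq1$, let $U^n_{v_1}$ and $U^n_{v_2}$ be its subgroups attached to the positive roots with $j\geq n$ and with $i\geq n$, respectively. We use the following facts, and their analogues with the indices exchanged. They are due to Rousseau \cite[Section 3 and Proposition 6.11]{Ro}; see also \cite{CaR}, \cite[Chapter 8]{M18} and \cite{M19}.
\begin{enumerate}
\item[(M1)] The group $U_{v_1}^n$ is an open normal pro-$p$ subgroup of $\sG_{v_1}$ fixing $B(v_1,1)$. There are $L_1$--equivariant isomorphisms $U^n_{v_1}/U^{n+1}_{v_1}\cong\fn_{*,n}$ which take commutators to Lie brackets. The image of $U^n_{v_1}\cap U^{n'}_{v_2}$ is $\bigoplus_{i\geq n'}\fn_{i,n}$.
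\item[(M2)] As $p>m$, the algebra $\bigoplus\fn_{i,j}$ is generated by $e_1$ and $e_2$, and $\Lambda$ is dense in $\sG$. So $\sG\to\bG$ is an open surjection.
\item[(M3)] The group $U^1_{v_2}$ consists of the group-like elements in the completed divided power enveloping algebra of $\bigoplus_{i\geq1}\fn_{i,j}$. So for $r<p$ the truncated logarithm is an $L_2$--equivariant bijection from $U^1_{v_2}/U^{r+1}_{v_2}$ to $\bigoplus_{1\leq i\leq r}\fn_{i,j}$. For $n\geq2$ it maps the image of $U^n_{v_1}$ onto the part with $j\geq n$, compatibly with (M1).
\end{enumerate}
By (M2), the algebra $\bigoplus_{j\geq1}\fn_{*,j}$ is generated by $\fn_{*,1}$. Hence by (M1), $U_v^{n+1}$ is the closure of $[U_v^n,U^1_v]$.

\section{Independence}\label{s:indep}

We first reduce Theorem \ref{t:indep} to a statement about a finite $p$--group. We then check that statement in cases (A) and (B).

\subsection{Splitting criterion}

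Let $H$ be a topological group acting continuously on $X$ with compact open vertex stabilisers. Suppose we are given, $H$--equivariantly, closed normal subgroups $D_v\leq U_v$ of each $H_v$, with $U_v$ a pro-$p$ group fixing $B(v,1)$. Let $D_v'$ be the closure of $[D_v,U_v]$. For $v\sim w$ define
\[K_{vw}=\{g\in D_v\mid g\in D_wD_{w'}\text{ for all }w'\sim w\text{ with }w'\neq v\},\qquad Y_{vw}=D_v/D_v'K_{vw}.\]
Since $D_{w'}$ normalises $D_w$, the set $K_{vw}$ is a subgroup. It contains $D_v\cap D_w$.

\begin{prop}\label{p:criterion}
Suppose that for all $v\sim w_0$ the natural map
\begin{equation}\label{e:hyp}
D_v\cap D'_{w_0}\longrightarrow\prod_{w\sim v,\ w\neq w_0}Y_{vw}
\end{equation}
is surjective. Then every truncation $g_{vw}$ with $g\in D_v$ is induced by an element of $D_v$.
\end{prop}

The proof is a Frattini argument, in the spirit of those used for self-similar groups of finite type \cite{BS}. It relies on a standard commutator lemma.

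\begin{lemma}\label{l:nilp}
Let $R_i$ be a normal subgroup of a finite $p$--group $A_i$, for finitely many $i$. Let $A\leq\prod A_i$ project onto each factor, and let $J\leq\prod R_i$ be normalised by $A$. If $J$ maps onto $\prod R_i/[R_i,A_i]$, then $J=\prod R_i$.
\end{lemma}

\begin{proof}
Put $R_i^0=R_i$, $R_i^{n+1}=[R_i^n,A_i]$ and $R^n=\prod R_i^n$. Suppose that $R^n\leq JR^{n+1}$. Given $x\in R_i^n$ and $y\in A_i$, choose $x'\in J\cap xR^{n+1}$, and $y'\in A$ with $i$th coordinate $y$. Then $[x',y']\in J\cap[x,y]R^{n+2}$. Hence $R^{n+1}\leq JR^{n+2}$. As $R^n=1$ for large $n$, the lemma follows.
\end{proof}

\begin{proof}[Proof of Proposition \ref{p:criterion}]
Let $|^n_{vw}$ denote restriction to the vertices of $X_{vw}$ at distance at most $n$ from $v$. We prove by induction that
\begin{equation}\tag{$*_n$}
D_v\cap D'_{w_0}\longrightarrow\prod_{w\sim v,\ w\neq w_0}D_v|^n_{vw}\quad\text{is surjective for all }v\sim w_0.
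\end{equation}
This is trivial for $n=1$. Assume $(*_n)$. We claim that
\begin{equation}\label{e:K}
K_{vw}|^{n+1}_{vw}\leq D_v'|^{n+1}_{vw}.
\end{equation}
Let $g\in K_{vw}$. For a neighbour $w'\neq v$ of $w$, write $g=dd'$ with $d\in D_w$ and $d'\in D_{w'}$. By $(*_n)$ for the pair $(w',w)$, we have $d'|^{n+1}_{ww'}\in D_w'|^{n+1}_{ww'}$. So $g|^n_{ww'}\in D_w|^n_{ww'}$. This holds for every $w'$, so $(*_n)$ for the pair $(w,v)$ gives an element of $D_w\cap D_v'$ with the same restrictions $|^n_{ww'}$ as $g$. This proves \eqref{e:K}.

Now put $R_w=D_v|^{n+1}_{vw}$ and $A_w=U_v|^{n+1}_{vw}$. By \eqref{e:K}, the group $R_w/[R_w,A_w]$ is a quotient of $Y_{vw}$. The group $D_v\cap D'_{w_0}$ is normalised by $U_v$. So \eqref{e:hyp} and Lemma \ref{l:nilp} give $(*_{n+1})$.

Finally, $D_v\cap D'_{w_0}$ has trivial image in $Y_{vw_0}$. Letting $w_0$ vary, we see that $D_v$ maps onto the product of all the groups $Y_{vw}$ with $w\sim v$. By Lemma \ref{l:nilp} again, $D_v$ maps onto $\prod_{w\sim v}D_v|^n_{vw}$ for every $n$. The result follows by compactness.
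\end{proof}

In both applications the image of $D_v$ in $\bG$ is open, so Theorem \ref{t:indep} will follow. By edge-transitivity and the symmetry of the Cartan matrix, it suffices to check \eqref{e:hyp} for $v=v_1$ and one choice of $w_0$. For the rest of this section we put $v=v_1$ and $w=v_2$. The neighbours of $v$ are the $y_1(x)w$, for $x\in\F_q$, and one more vertex $w_\infty$, which is fixed by $U_{-\alpha_1}$. We take $w_0=w_\infty$.

\subsection{Case (A)}\label{s:A}

We take $H=\bG$ and $D_v=N_v$, where $N_v$ is the subgroup of $U_v$ fixing $B(v,2)$. Write $m=\sum_{l=0}^{a-1}m_lp^l$, with the index of $m_l$ read modulo $a$. Let $|j|$ be the sum of the base $p$ digits of $j$. Note that every $m_l\geq2$.

\subsubsection{The action on a ball of radius $2$}

Let $g\in U_v$, and let $h\in SL_2(q)$ have first column $u=(u_1,u_2)$. Define $\xi_g(u)\in\F_q$ by
\[\phi_1(h)^{-1}g\,\phi_1(h)\in x_2(\xi_g(u))\,U_w.\]
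This depends only on $u$, since $U_{\alpha_1}\leq U_w$. The map $g\mapsto\xi_g$ is an $SL_2(q)$--equivariant homomorphism with kernel $N_v$.

If $h$ has second column $\ell=(\ell_1,\ell_2)$, put $g_\ell(c)=\phi_1(h)x_2(c)\phi_1(h)^{-1}$. By (R2) this depends only on $\ell$ and $c$. If $\ell_2=0$ then $g_\ell(c)\in N_w$. Otherwise (R1) gives
\begin{equation}\label{e:gl}
g_\ell(c)=x_1(t)\,x_2(s)\,x_1(-t),\qquad t=\ell_1/\ell_2,\quad s=c\,\ell_2^m.
\end{equation}
It follows that $\xi_{g_\ell(c)}(u)=c(u_1\ell_2-u_2\ell_1)^m$. The generators of $U_v$ listed in Section \ref{s:KM} are either of the form $g_\ell(c)$ or lie in $N_v$. So $\xi$ identifies $U_v/N_v$ with the $\F_q$--space $M$ spanned by the monomials $u_1^{m-j}u_2^j$ whose digits satisfy $j_l\leq m_l$ for all $l$.

Let $M^n$ be the span of those monomials with $|j|\geq n$. The element $x_1(t)$ acts on $M$ by the substitution $\tau_t:u_1\mapsto u_1-tu_2$, and
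\begin{equation}\label{e:tau}
(1-\tau_t)\,u_1^{m-j}u_2^j\equiv\sum_l(m_l-j_l)\,t^{p^l}u_1^{m-j-p^l}u_2^{j+p^l}\pmod{M^{|j|+2}}.
\end{equation}
The functions $t^{p^l}$ are linearly independent, so $\sum_t(1-\tau_t)M^n=M^{n+1}$.

Exchanging $v$ and $w$ gives an isomorphism $\eta:U_w/N_w\to M$. Hence $\hat U/N_w=M\rtimes\F_q$, where $x_1(t)$ maps to $(tu_1^m,0)$, and $x_2(s)$ maps to $(0,s)$ and acts on $M$ by $\tau_s$. The element \eqref{e:gl} maps to
\begin{equation}\label{e:image}
\bigl(t(1-\tau_s)u_1^m,\ s\bigr).
\end{equation}

\begin{lemma}\label{l:jets}
We have $N_v\leq U_w$ and $\eta(N_v)=M^2$.
\end{lemma}

\begin{proof}
The first claim is clear. Since $[[U_w,U_{\alpha_2}],U_{\alpha_2}]\leq[U_v,U_v]\leq N_v$, we have $\eta(N_v)\supseteq M^2$.

The group $U_v$ maps into $M^1\rtimes\F_q$. For $g\in U_v$ and $0\leq l<a$, let $\theta_l(g)$ be the coefficient of $u_1^{m-p^l}u_2^{p^l}$ in the first component of its image. Let $\theta'_l(g)$ be the same coefficient in $\xi_g$. Both are continuous homomorphisms on $U_v$. We claim that
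\[m_{-l}\,\theta_l=-m_l\,(\theta'_{-l})^{p^l}.\]
On $g_\ell(c)$ with $\ell_2\neq0$, both sides equal $m_lm_{-l}\,c^{p^l}\ell_1\ell_2^{mp^l-1}$, by \eqref{e:image}. If $\ell_2=0$, both vanish. Each remaining generator of $U_v$ lies in $N_v\cap U_w$, and its image under $\eta$ is a multiple of $u_2^m\in M^2$, so again both sides vanish. This proves the claim. Hence every $\theta_l$ vanishes on $N_v$.
\end{proof}

By Lemma \ref{l:jets}, $\eta$ identifies $N_v/N_v'(N_v\cap N_w)$ with $Y=M^2/M^3$. So $Y_{vw}$ is a quotient of $Y$.

\subsubsection{Application of the criterion}

For $g\in N_v$ and $x\in\F_q$, let $\pi_x(g)\in Y$ be the class of $\eta(y_1(-x)gy_1(x))$. Put $J=N_v\cap N'_{w_\infty}$. It suffices to show that $(\pi_x)_x:J\to Y^{\F_q}$ is surjective. The image is invariant under the $p$--group $U_{-\alpha_1}$, which permutes the coordinates regularly. By Nakayama's lemma it is enough to show that $\tr=\sum_x\pi_x$ maps $J$ onto $Y$.

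For $g,g'\in U_v$, the element $\tr[g,g']$ is a biadditive function of $\xi_g$ and $\xi_{g'}$. We compute it for $g=g_{(1,y)}(c)$ and $g'=g_{(1,y')}(c')$. We have $y_1(-x)gy_1(x)=g_{(1,y-x)}(c)$, so $\pi_x[g,g']=0$ for $x\in\{y,y'\}$. For other $x$, \eqref{e:image} shows that $\pi_x[g,g']$ is the class of
\[\Bigl(\frac1{y-x}-\frac1{y'-x}\Bigr)(1-\tau_s)(1-\tau_{s'})u_1^m,\qquad s=c(y-x)^m,\quad s'=c'(y'-x)^m.\]
By \eqref{e:tau}, the class of $(1-\tau_s)(1-\tau_{s'})u_1^m$ is $\sum_{i,j}s^{p^i}s'^{p^j}\epsilon_{ij}$. Here $0\leq i,j<a$, and $\epsilon_{ij}=\epsilon_{ji}$ is the class of $m_i(m_j-\delta_{ij})u_1^{m-p^i-p^j}u_2^{p^i+p^j}$. The $\epsilon_{ij}$ with $i\leq j$ form a basis of $Y$.

Let $n_i\in\{1,\dots,q-2\}$ be congruent to $mp^i-1$ modulo $q-1$. Its digits are a cyclic shift of those of $m$, with the lowest reduced by $1$. Put $d=y'-y$. The binomial theorem gives
\[d\sum_{x\in\F_q}(y-x)^{n_i}(y'-x)^{n_j}=\kappa_{ij}\,d^{n_{ij}},\qquad \kappa_{ij}=-\binom{n_j}{q-1-n_i},\quad n_{ij}=n_i+n_j-q+2.\]
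Every digit of $n_i$ and $n_j$ is at least $(p-1)/2$, so $\kappa_{ij}\neq0$ by Lucas' theorem. Computing digit by digit and using (A), we also get
\[1\leq n_{ij}\leq q-2,\qquad |n_{ij}|=2|m|-a(p-1)-1\geq3.\]
Altogether,
\begin{equation}\label{e:trace}
\tr[g,g']=\sum_{i,j}\kappa_{ij}\,c^{p^i}c'^{p^j}d^{n_{ij}}\,\epsilon_{ij}.
\end{equation}

Since $U_{-\alpha_1}\leq U_{w_\infty}$, for all $t_1,t_2,t_3\in\F_q$ we have
\[[[g,y_1(t_1)],y_1(t_2)]\in N_{w_\infty}\cap U_v,\qquad [g',y_1(t_3)]\in U_{w_\infty}\cap U_v.\]
The commutator of these two elements lies in $J$. By biadditivity, $\tr(J)$ therefore contains all third differences of \eqref{e:trace} with respect to $d$.

Suppose that an $\F_p$--linear form on $Y$ kills $\tr(J)$. Write it as $c\,\epsilon_{ij}\mapsto\operatorname{Tr}_{\F_q/\F_p}(\mu_{ij}c)$, with $\mu_{ij}=\mu_{ji}$. Then the function
\[\sum_{i,j,l}\bigl(\mu_{ij}\kappa_{ij}\,c^{p^i}c'^{p^j}d^{n_{ij}}\bigr)^{p^l}\]
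has vanishing third differences in $d$. So in its reduced polynomial, every exponent of $d$ has digit sum at most $2$. In the term $(i,j,l)$, the exponents of $c$, $c'$ and $d$ are congruent modulo $q-1$ to
\[p^{i+l},\qquad p^{j+l},\qquad mp^{i+l}+mp^{j+l}-p^l.\]
Thus the $a^3$ reduced monomials are distinct. In each, the exponent of $d$ has digit sum at least $3$. Hence every $\mu_{ij}=0$, and $\tr(J)=Y$.

This proves Theorem \ref{t:indep} in case (A), and shows that $N_v$ contains the truncations of its elements.

\begin{proof}[Proof of Corollary \ref{c:GK}]
Here $|Y|=p$. The group $N_v$ is the direct product of its $p+1$ groups of truncations, so \eqref{e:K} gives $|N_v:N_v'|\leq p^{p+1}$. Suppose that $U_v^1$ acted faithfully on $X$. Since $\dim\fn_{*,1}=m+1=\dim M$, we would have $N_v\cong U_v^2$ and $N_v/N_v'\cong\fn_{*,2}$. But $\dim\fn_{*,2}=m(m+1)/2>2m-2\geq p+1$.
\end{proof}

\subsection{Case (B)}

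Put $b=r+1$, so that $3\leq b\leq m<p$. We take $H=\sG$, $U_v=U_v^1$ and $D_v=U_v^b$. Then $D_v'=U_v^{b+1}$ and $D_v/D_v'=\fn_{*,b}$. Define
\[\fk=\bigoplus_{i>r}\fn_{i,b}\ \oplus\ \bigoplus_{i\leq r}\{\xi\in\fn_{i,b}\mid[f_2,\xi]=0\}.\]

\begin{lemma}\label{l:k}
The group $Y_{vw}$ is a quotient of $\fn_{*,b}/\fk$.
\end{lemma}

\begin{proof}
The first summand of $\fk$ is the image of $D_v\cap D_w$. Let $\xi\in\fn_{i,b}$, with $1\leq i\leq r$ and $[f_2,\xi]=0$. As $b<p$, all divided powers of $\ad f_2$ kill $\xi$. So $\xi$ is a lowest weight vector for $L_2$, and $\Ad(h)\xi\in\bigoplus_{j\geq b}\fn_{i,j}$ for all $h\in L_2$.

By (M3) there is a $g\in D_v$ whose logarithm in $U_w/D_w$ is $\xi$. Its image in $\fn_{*,b}$ is $\xi$ modulo the first summand of $\fk$. By (M3) again, $h^{-1}gh\in D_wD_v$, that is, $g\in D_wD_{hv}$, for all $h\in L_2$. Thus $g\in K_{vw}$.
\end{proof}

The Serre relations have $i=m+1$ or $j=m+1$. So in the range $i\leq r$, $j\leq b$, the spaces $\fn_{i,j}$ and $\fn^-_{i,j}$ are components of free Lie algebras on two generators.

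\begin{lemma}\label{l:local}
For $i\leq r$ we have $\fn_{i,b}=\ker(\ad f_2)+\ker(\ad f_1)^2$, the kernels being taken in $\fn_{i,b}$.
\end{lemma}

\begin{proof}
We first show that the invariant form pairs $\fn_{i,j}$ and $\fn^-_{i,j}$ perfectly for $i\leq r$ and $j\leq b$. This is the Casimir argument of Gabber and Kac, read modulo $p$. We use induction on $\delta=i\alpha_1+j\alpha_2$, and may assume $i,j\geq1$. In characteristic $0$, \cite[Lemma 11.6]{Kac} states that for $x$ of degree $-\delta$,
\[\sum_{0<\gamma<\delta}\sum_n\,[e^{(n)}_{-\gamma},[e^{(n)}_\gamma,x]]=\bigl(2(\rho|\delta)-(\delta|\delta)\bigr)x=-2(i^2+j^2-mij-i-j)\,x,\]
where $\{e^{(n)}_\gamma\}$ and $\{e^{(n)}_{-\gamma}\}$ are dual bases of the root spaces. By induction these bases may be taken $p$--integral, so the identity holds over $\F_p$. If $x$ is in the radical of the form, then so is each $[e^{(n)}_\gamma,x]$, which is therefore zero by induction. Then $x=0$, by (B).

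The lemma is trivial for $i\leq1$. For $i\geq2$, taking annihilators, we must show that
\[[f_2,\fn^-_{i,b-1}]\cap[f_1,[f_1,\fn^-_{i-2,b}]]=0.\]
The elements $F_n=(\ad f_1)^nf_2$ freely generate the ideal generated by $f_2$ in the free Lie algebra. In the enveloping algebra of this ideal, identify $F_{n_1}\cdots F_{n_b}$ with the commutative monomial $z_1^{n_1}\cdots z_b^{n_b}$. Then $\ad f_1$ is multiplication by $Z=z_1+\dots+z_b$. An element $[f_2,P]$ becomes $P(z_2,\dots,z_b)-P(z_1,\dots,z_{b-1})$, so it is killed by $\partial_1\partial_b$.

A nonzero element of the intersection would have the form $Z^nQ$, with $2\leq n\leq i<p$ and $Z\nmid Q$. But then $\partial_1\partial_b(Z^nQ)\equiv n(n-1)Z^{n-2}Q\not\equiv0$ modulo $Z^{n-1}$, a contradiction.
\end{proof}

We now verify \eqref{e:hyp} by interpolation. As $m<p$, the space $\fn_{*,1}$ has a basis $E_n\in\fn_{n,1}$, $0\leq n\leq m$, with $[f_1,E_n]=nE_{n-1}$. Let $\cP$ be the space of polynomials in $z_1,\dots,z_b$ of degree at most $m$ in each variable. Define a linear surjection
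\[\lambda:\cP\to\fn_{*,b},\qquad z_1^{n_1}\cdots z_b^{n_b}\mapsto[E_{n_1},[E_{n_2},\dots,E_{n_b}]].\]
It sends the polynomials of degree $i$ onto $\fn_{i,b}$. It takes $\partial=\sum\partial_n$ to $\ad f_1$. It also takes the translations $P\mapsto P^x=P(z_1+x,\dots,z_b+x)$, for $x\in\F_p$, to the action of $U_{-\alpha_1}$. In degrees $i\leq r$ it has a section commuting with $\partial$, namely $1/b$ times the inclusion of the free Lie algebra in the tensor algebra (the Dynkin--Specht--Wever theorem).

Use the coordinates $z=z_1$ and $d_n=z_n-z_1$, $n\geq2$, in which $\partial=\partial/\partial z$. Let $I$ be the ideal generated by the $d_n$, and put $\fk_n=\fk+\lambda(\cP\cap I^n)$. Then $\fk_0=\fn_{*,b}$ and $\fk_{r+1}=\fk$. A homogeneous polynomial of degree $i\leq r$ killed by $\partial^2$ lies in $I^{i-1}$. So Lemma \ref{l:local} gives
\begin{equation}\label{e:thin}
\fn_{i,b}\subseteq\fk_{i-1}\qquad\text{for all }i\geq1.
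\end{equation}

\begin{lemma}\label{l:interp}
The map $P\mapsto(\lambda(P^x)+\fk)_{x\in\F_p}$ sends the polynomials in $\cP$ of total degree at most $r+2p-1$ onto $(\fn_{*,b}/\fk)^{\F_p}$.
\end{lemma}

\begin{proof}
It suffices to show, for $0\leq n\leq r$, that those polynomials which lie in $I^n$ map onto $(\fk_n/\fk_{n+1})^{\F_p}$. An element $P\in\cP\cap I^n$ is congruent modulo $I^{n+1}$ to a sum $\sum_\nu d^\nu f_\nu(z)$, over the monomials $d^\nu$ of degree $n$ in $d_2,\dots,d_b$. By \eqref{e:thin}, its homogeneous parts of degree at least $n+2$ map into $\fk_{n+1}$. So the class of $\lambda(P)$ modulo $\fk_{n+1}$ depends only on the $f_\nu$ modulo $z^2$. Likewise the class of $\lambda(P^x)$ depends only on the $f_\nu$ modulo $(z-x)^2$.

These residues can be prescribed for all $x\in\F_p$ at once by polynomials $f_\nu$ of degree at most $2p-1$. Since $b(m-r)\geq2p-1$, we can replace each power $z^e$ occurring in $f_\nu$ by a monomial of degree $e$ in $z_1,\dots,z_b$ with all exponents at most $m-r$. This does not change $f_\nu$ modulo $I$. The resulting sum lies in $\cP\cap I^n$ and has total degree at most $r+2p-1$.
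\end{proof}

The polynomials in Lemma \ref{l:interp} map into $\bigoplus_{i\leq r+2p-1}\fn_{i,b}$. The reflection in $\alpha_1$ exchanges $w$ with $w_\infty$, and $\fn_{i,b}$ with $\fn_{mb-i,b}$. By (B),
\[mb-(r+2p-1)\geq br-r=r^2\geq r+2.\]
So by (M1), every element of this subspace lifts to $D_v\cap U^{r+2}_{w_\infty}=D_v\cap D'_{w_\infty}$. Lemmas \ref{l:k} and \ref{l:interp} now show that \eqref{e:hyp} is surjective. This completes the proof of Theorem \ref{t:indep}.

\section{Construction of cocompact lattices}\label{s:lattices}

\subsection{Proof of Theorem \ref{t:tower}}

The construction is modelled on the towers of Bass and Kulkarni \cite{BK}. We work in $\bG$. Let $k$ be as in Theorem \ref{t:indep}, and let $e$ be the edge joining $v_1$ to $v_2$.

Choose nontrivial root elements $g_1$ and $g_2$ which fix all vertices within distance $2k+2$ of $e$, such that the fixed horoball of $g_i$ is centred at an end on the side of $v_i$. Let $\sigma$ act as $g_1$ on $X_{v_1v_2}$ and as $g_2$ on $X_{v_2v_1}$. Then $\sigma\in\bG$ by Theorem \ref{t:indep}, and $\sigma$ has order $p$. A horoball meets a half-tree not containing its centre in a finite set. So $\sigma$ fixes only finitely many vertices.

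Let $F$ be a ball about $e$ containing all these vertices, and let $E_i$ be the set of edges leaving $F$ on the side of $v_i$. Then $|E_1|=|E_2|$, and $\langle\sigma\rangle$ acts freely on both sets. Choose a $\sigma$--equivariant bijection $f\mapsto f'$ from $E_1$ to $E_2$. The inner endpoints of $f$ and $f'$ have different types. So there is a $g_f\in\bG$ taking $f'$ to $f$, and the inner endpoint of $f'$ to the outer endpoint of $f$. We may arrange that $g_{\sigma f}=\sigma g_f\sigma^{-1}$.

By the ping-pong lemma, the $g_f$ generate a group $\Delta$ acting freely on $X$. The quotient $\Theta=\Delta\bs X$ is the finite graph obtained from $F$ by adding one edge for each pair $\{f,f'\}$. The element $\sigma$ normalises $\Delta$ and induces an automorphism $\bar\sigma$ of $\Theta$ of order $p$.

The graph $\Theta-e$ is connected. Let $\widetilde\Theta$ be the infinite cyclic cover of $\Theta$ made of copies $\Theta_i$ of $\Theta-e$, for $i\in\Z$, with $\Theta_i$ joined to $\Theta_{i+1}$ by a lift $e_i$ of $e$. For $\mathbf c=(c_i)\in\F_p^\Z$, let $\sigma_{\mathbf c}$ be the automorphism of $\widetilde\Theta$ which acts as $\bar\sigma^{c_i}$ on $\Theta_i$ and fixes every $e_i$.

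We claim that every lift $g$ of $\sigma_{\mathbf c}$ to the universal cover $X$ lies in $\bG$. Let $B$ be a ball of radius $k+1$ in $X$. If its image in $\widetilde\Theta$ contains no $e_i$, then this image lies in a single $\Theta_i$, and $g|_B$ covers $\bar\sigma^{c_i}$. Otherwise $\bar\sigma$ fixes the image of $B$ in $\Theta$ pointwise, and $g|_B$ covers the identity of $\Theta$. In either case, uniqueness of lifts shows that $g$ agrees on $B$ with an element of $\Delta\langle\sigma\rangle$. Lemma \ref{l:closed} proves the claim.

Let $C_n$ be the group of those $\sigma_{\mathbf c}$ with $\mathbf c$ periodic of period $2^n$. It is normalised by the deck group $\Z$ of $\widetilde\Theta\to\Theta$. Let $\G_n\leq\bG$ be the group of all lifts to $X$ of elements of $C_n\rtimes\Z$. Then $\G_n$ contains $\Delta$ with index $p^{2^n}$. So it is a cocompact lattice, of covolume $p^{-2^n}$ times the number of vertices of $F$. The $\G_n$ ascend, and $\sigma\in\G_0$. Their preimages in $G$ are the required lattices. Finally, $\sigma$ fixes no end of $X$, so it is not conjugate into $\cU$. \qed

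\subsection{Proof of Theorem \ref{t:edge}}

We work in $\bG$ with $m=q-1$, and keep the notation of Section \ref{s:A}. Let $R_{vw}\leq N_v$ be the group of truncations to $X_{vw}$ of elements of $N_v$, and define $R_{wv}$ similarly. A truncation to $X_{vw}$ of an element of $N_w$ lies in $N_w$ and fixes $B(v,2)$, so it lies in $R_{vw}$. Hence elements of $N_vN_w$ truncate into $R_{vw}$, and by symmetry into $R_{wv}$.

By (R1), we have $L_i\cong PSL_2(q)$, and the torus $T_1=\{h_1(\lambda)\}$ centralises $L_2$. Put $A_1=L_1$ and $A_0=U_{\alpha_1}T_1$. Let $S\leq L_2$ be the image of the group of matrices which multiply $Q=u_1^2+u_2^2$ by a sign $\chi=\pm1$. As $q\equiv3\pmod4$, the group $S$ is dihedral of order $q+1$ and acts regularly on the neighbours of $w$. The polynomial $\zeta=Q^{(q-1)/2}\in M$ satisfies $\zeta\circ h=\chi(h)\zeta$ for $h\in S$. Also $\zeta\equiv u_1^m$ modulo $M^2$, since even exponents have even digit sums. Let $A_2=A_0\rtimes S$, where $h\cdot x_1(c)t=x_1(\chi(h)c)t$ for $t\in T_1$.

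Let $\mathcal A$ be the set of actions $\varphi$ of $A_0$ on $X_{vw}$ with $\varphi(g)\in gR_{vw}$ for all $g\in A_0$. Let $\mathcal B$ be the corresponding set of actions on $X_{wv}$.

Given $\varphi\in\mathcal A$, induce it to an action $\rho_1$ of $A_1$ on $X$ fixing $v$. Explicitly, if the $g_i$ are coset representatives for $A_1/A_0$, including $1$, and $gg_i\in g_jA_0$, then $\rho_1(g)$ acts on $g_iX_{vw}$ as $g_j\varphi(g_j^{-1}gg_i)g_i^{-1}$. We have $\rho_1(g)\in gN_v$. Restricting $\rho_1|_{A_0}$ to $X_{wv}$ therefore gives a map $\mathcal A\to\mathcal B$.

Given $\psi\in\mathcal B$, define an action $\rho_2$ of $A_2$ on $X$ fixing $w$ as follows. For $h\in S$ put $\rho_2(h)=h$. For $g\in A_0$, let $\rho_2(g)$ act on $hX_{wv}$ as $h\psi(h^{-1}\cdot g)h^{-1}$. Write $g=x_1(c)t$, and choose $g_c\in U_w$ with $\eta(g_c)=c\zeta$. By Lemma \ref{l:jets},
\[h^{-1}g_ch\in x_1(\chi(h)c)N_vN_w\qquad\text{for all }h\in S.\]
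So on each half-tree $hX_{wv}$, the automorphisms $\rho_2(g)$ and $g_ct$ differ by a truncation of an element of $N_w$. Hence $\rho_2(g)\in g_ctN_w\subseteq gN_vN_w$. Restricting $\rho_2|_{A_0}$ to $X_{vw}$ gives a map $\mathcal B\to\mathcal A$.

For each of these two maps, the output to depth $n+1$ is determined by the input to depth $n$. Their composite is thus a contraction of the nonempty compact space $\mathcal A$, and has a fixed point. For this fixed point, $\rho_1$ and $\rho_2$ are injections into $\bG$ which agree on $A_0$. The group $\rho_i(A_i)$ is transitive on the neighbours of $v_i$, and its stabiliser of $v_{3-i}$ is the image of $A_0$. By \cite[Proposition 3.1]{CT}, these two groups generate an edge-transitive cocompact lattice isomorphic to $A_1*_{A_0}A_2$. \qed

\section{Cases in which the conjectures hold}

We prove Theorem \ref{t:linear} by realising $\bG$ as a linear group. For $m\equiv2$ such a realisation follows from \cite[Section 5]{M14}. The twin trees of skew Laurent series used below appear in a classification due to Gr\"uninger; see \cite[Theorem 2.16]{CG}.

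Let $\mathbb D$ be the division ring of skew Laurent series over $\F_q$ in which $tc=c^{p^{j-i}}t$. Define two maps $SL_2(q)\to GL_2(\mathbb D)$. The first is the inclusion. The second raises entries to the power $p^i$ and then conjugates by $\left(\begin{smallmatrix}0&1\\t&0\end{smallmatrix}\right)$. Thus
\[x_2(c)\mapsto\begin{pmatrix}1&0\\tc^{p^i}&1\end{pmatrix},\qquad h_2(\lambda)\mapsto\begin{pmatrix}\lambda^{-p^i}&0\\0&\lambda^{p^j}\end{pmatrix}.\]
The two relations in (R1) then hold with exponents $p^i+p^j$ and $p^{-i}+p^{-j}$, both of which are congruent to $m$. The root groups with one end become upper unitriangular, and those with the other end become lower unitriangular, so (R2) holds.

We obtain a homomorphism from the simply connected group to $SL_2(\mathbb D)$. The induced equivariant map from $X$ to the Bruhat--Tits tree of $SL_2(\mathbb D)$ is locally bijective, hence an isomorphism. The group $SL_2(\mathbb D)$ acts properly on its tree, with finite kernel of order prime to $p$. So the closure of the image of our homomorphism maps onto $\bG$, and every $p$--element of $\bG$ lifts to a $p$--element $g$ of this closure.

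The matrix $g-1$ is nilpotent, so $g$ fixes a line in $\mathbb D^2$, that is, an end of $X$. Since $\bG$ is transitive on ends, we may conjugate so that $g$ is upper triangular. Its diagonal entries are $p$--power roots of unity in $\mathbb D$, so they equal $1$. The upper unitriangular group is the closure of the group generated by the root groups with one end, which is $\cU$. This proves Conjecture \ref{c:2}, and Conjecture \ref{c:1} follows by \cite[Corollary 4.3]{CT}.

Finally, the hypothesis is vacuous for $q=2$. For $q=4$, the pairs $(i,j)=(0,0)$, $(0,1)$ and $(1,1)$ give all three classes modulo $3$. \qed

\end{document}
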